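\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sine}{\mathsf{Sine}_{\beta}}

\title{\large\bf THE QUANTUM GEOMETRIC TENSOR OF A LARGE RANDOM MATRIX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting law of the quantum geometric tensor of a bulk eigenvector, jointly with the Hessian of its eigenvalue, for any number of parameters and in all three Dyson classes. It is built from a Hua-Pickrell matrix and an independent Wishart matrix. We also prove that this law is universal under independent random perturbations. It holds for Wigner matrices and, more generally, follows from sine process statistics and a local law on a single scale.
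\end{abstract}

\section{Introduction}

Let us first recall two one-dimensional laws from the theory of quantum chaos. Take independent matrices $H$ and $V$ from the Gaussian ensemble of Dyson index $\beta$, and follow an eigenvalue of $H+xV$ in the middle of the spectrum as $x$ moves away from $0$. For large matrices its rescaled second derivative, the \textit{level curvature}, has density
\begin{align}\label{ZD}
\textnormal{const}\times(1+t^2)^{-\frac{\beta}{2}-1}.
\end{align}
This was conjectured by Zakrzewski and Delande \cite{ZD} and derived by von Oppen \cite{vO}; see also Fyodorov and Sommers \cite{FS}. The squared speed of the eigenvector is called the \textit{fidelity susceptibility}. Sierant, Maksymov, Ku\'s and Zakrzewski \cite{SMKZ} computed its rescaled limiting density for $\beta=1$ and $\beta=2$, obtaining respectively
\begin{align}\label{fidelity}
\frac{1}{6q^2}\left(1+\frac1q\right)e^{-\frac{1}{2q}},\qquad \frac{1}{3\sqrt{\pi}\,q^{5/2}}\left(\frac34+\frac1q+\frac1{q^2}\right)e^{-\frac1q}.
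\end{align}
With several parameters both quantities become matrices. Our aim is to determine their joint law and to prove that it is universal.

To define these matrices, let $\F$ be the real numbers, the complex numbers or the quaternions, according as $\beta=1,2,4$. We write $\mathbf{H}(N)$ for the self-adjoint $N\times N$ matrices over $\F$, $\dagger$ for the conjugate transpose and $\Tr$ for the real part of the trace. The determinant of an element of $\mathbf{H}(N)$ is the product of its $N$ eigenvalues. Fix $k\ge1$ and consider the family
\begin{align*}
H+x_1V_1+\cdots+x_kV_k,\qquad H,V_1,\dots,V_k\in\mathbf{H}(N).
\end{align*}
Let $\lambda_1\le\cdots\le\lambda_N$ be the eigenvalues of $H$, with orthonormal eigenvectors $u_1,\dots,u_N$. If $\lambda_n$ is simple, define $K_n,Q_n\in\mathbf{H}(k)$ by
\begin{align}\label{defKQ}
(K_n)_{ab}=\sum_{j\ne n}\frac{u_n^\dagger V_au_j\,u_j^\dagger V_bu_n}{\lambda_j-\lambda_n},\qquad
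(Q_n)_{ab}=\sum_{j\ne n}\frac{u_n^\dagger V_au_j\,u_j^\dagger V_bu_n}{(\lambda_j-\lambda_n)^2}.
\end{align}
Otherwise we set both to zero. The phase of $u_n$ matters only for $\beta=4$, and we then choose it uniformly at random.

By perturbation theory, $(Q_n)_{ab}=(\partial_au_n)^\dagger(I-u_nu_n^\dagger)\partial_bu_n$ at $x=0$. This is the \textit{quantum geometric tensor} of Provost and Vall\'ee \cite{PV}. Its real part is the Fubini-Study metric on the parameter space, and its imaginary part is, up to a constant, the Berry curvature. The Hessian of $\lambda_n$ is $-2\Re K_n$.

We briefly describe what was known. Steuwer and Simons \cite{SS} found the distribution of the Berry curvature for the GUE. The problem of finding the law of the quantum geometric tensor was taken up by Berry and Shukla \cite{BS1,BS2}, who gave exact results for $N=2$ and approximations for larger $N$. The strongest large $N$ result is due to Penner, von Oppen, Zar\'and and Zirnbauer \cite{POZZ}. Using supersymmetry, they computed the limiting characteristic function of $Q_n$ for the GUE with $k=2$, and they gave numerical evidence for its universality. For general $k$, Jiang and Zhou \cite{JZ} recently treated the GUE with $N=2,3$ exactly and proposed an approximate model for larger $N$. The spectral edge has been studied for $k=1$ in \cite{TM}. To our knowledge, the bulk limit was not known for $k\ge3$ in the unitary class or for $k\ge2$ in the other two classes, and there was no proof of universality, even for (\ref{fidelity}).

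We now introduce the limit. Let $\mathsf{HP}_p$ be the probability measure on $\mathbf{H}(p)$ given by
\begin{align*}
\mathsf{HP}_p(dX)=\textnormal{const}\times\det(I+X^2)^{-\frac{\beta p}{2}-1}\,dX.
\end{align*}
It belongs to the Hua-Pickrell family, see \cite{Hua,Neretin,BO}. Let $K$ have law $\mathsf{HP}_k$, and let $W$ be an independent positive definite $k\times k$ matrix with the Wishart density
\begin{align}\label{Wishart}
\textnormal{const}\times(\det W)^{\frac{\beta(k+2)}{2}}e^{-\frac{\beta}{2}\Tr W}.
\end{align}
Finally, put
\begin{align}\label{defQ}
Q=(I+K^2)^{\frac12}\,W^{-1}\,(I+K^2)^{\frac12}.
\end{align}

Next we specify the models. A \textit{Wigner matrix} is a random element of $\mathbf{H}(N)$ whose real coordinates on and above the diagonal are independent and centred. We require that the off-diagonal coordinates have variance $1/(\beta N)$, that the diagonal ones have variance $v/N$ for a fixed $v>0$, and that all have uniformly subexponential tails after multiplication by $\sqrt N$. Gaussian coordinates and $v=2/\beta$ give the \textit{Gaussian ensemble}. The perturbations are always independent of $H$, of the index $n$ and of the eigenvectors, and are of one of two types.
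\begin{itemize}
\item[(I)] $V_1,\dots,V_k$ are independent Wigner matrices.
\item[(II)] $V_a=UA_aU^\dagger$, where $U$ is Haar distributed on the unitary group of $\F^N$, and the $A_a\in\mathbf{H}(N)$ are deterministic, of bounded operator norm, with $N^{-1}\Tr A_a\to0$ and $N^{-1}\Tr A_aA_b\to\delta_{ab}$.
\end{itemize}
If the law of $H$ is invariant under conjugation, $U$ can be absorbed into $H$, so that (II) covers deterministic perturbations.

Our first result concerns Wigner matrices. Write $\rho_{sc}(E)=\frac{1}{2\pi}\sqrt{4-E^2}$, and define $E_n$ by $\int_{-2}^{E_n}\rho_{sc}=n/N$.

\begin{thm}\label{thmWigner}
Let $\beta\in\{1,2\}$, let $H$ be a Wigner matrix and let the perturbations be of type (I) or (II).
\begin{itemize}
\item[(a)] Fix $\kappa>0$. For any deterministic $n=n(N)\in[\kappa N,(1-\kappa)N]$, with $\rho=\rho_{sc}(E_n)$,
\begin{align*}
\frac{Q_n}{N\pi^2\rho^2}\overset{\textnormal{law}}{\longrightarrow}Q.
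\end{align*}
\item[(b)] Fix $E\in(-2,2)$ and $\delta\in(0,1)$, and choose $n$ uniformly among the indices with $|\lambda_n-E|\le N^{-\delta}$. Then, with $\rho=\rho_{sc}(E)$,
\begin{align*}
\left(\frac{K_n+\frac E2 I}{\pi\rho},\ \frac{Q_n}{N\pi^2\rho^2}\right)\overset{\textnormal{law}}{\longrightarrow}(K,Q).
\end{align*}
\end{itemize}
\end{thm}

Part (b) is a case of our second result, which assumes nothing about the entries of $H$. Let $\Sine$ be the sine process of unit intensity; point processes are compared in the vague topology. Let $H=H_N\in\mathbf{H}(N)$ be random or deterministic. Suppose that $E,c\in\mathbb{R}$, $\rho>0$ and $\eta=\eta_N$, with $N\eta\to\infty$, satisfy the following.
\begin{itemize}
\item[(A1)] $N^{-1}\sum_j(\lambda_j-E-i\eta)^{-1}\to\pi\rho(c+i)$ in probability.
\item[(A2)] Whenever $\tau$ is uniform on a bounded interval and independent of $H$, the point process $\sum_j\delta_{N\rho(\lambda_j-E-\eta\tau)}$ converges in law to $\Sine$.
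\end{itemize}

\begin{thm}\label{thmGeneral}
Let $\beta\in\{1,2,4\}$ and assume (A1) and (A2). Choose $n$ uniformly from $\mathcal{J}=\{j:|\lambda_j-E|\le\eta\}$, with $n=1$ if this set is empty. Suppose that the perturbations are of type (II), or that they are of type (I) and $\|u_n\|_\infty\to0$ in probability. Then
\begin{align*}
\left(\frac{K_n}{\pi\rho}-cI,\ \frac{Q_n}{N\pi^2\rho^2}\right)\overset{\textnormal{law}}{\longrightarrow}(K,Q).
\end{align*}
The condition on $u_n$ is not needed if the $V_a$ come from the Gaussian ensemble.
\end{thm}

For example, the Gaussian symplectic ensemble satisfies (A1) and (A2) at every bulk energy if $\eta\to0$ slowly enough. This follows from the semicircle law and from convergence to $\mathsf{Sine}_4$ along sequences of bulk energies \cite{VV1}.

The representation (\ref{defQ}) leads to explicit formulae.

\begin{cor}\label{corDensity}
\begin{itemize}
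\item[(a)] On $\{Q>0\}$, the pair $(K,Q)$ has density
\begin{align*}
\textnormal{const}\times\frac{\det(I+K^2)^{\frac{\beta(k+1)}{2}}}{(\det Q)^{\frac{3\beta k}{2}+2}}\exp\left(-\frac\beta2\Tr\left[Q^{-1}(I+K^2)\right]\right).
\end{align*}
\item[(b)] The eigenvalues $\gamma_1,\dots,\gamma_k$ of $Q^{-1}$ have joint density
\begin{align*}
\textnormal{const}\times\prod_{a<b}\frac{|\gamma_a-\gamma_b|^\beta}{(\gamma_a+\gamma_b)^{\beta/2}}\prod_{a=1}^k\gamma_a^{\frac{\beta(k+2)-1}{2}}e^{-\frac\beta2\gamma_a}\times\E\det(I+Y_\gamma^2)^{\frac{\beta(k+1)}{2}}.
\end{align*}
Here $Y_\gamma\in\mathbf{H}(k)$ has independent centred Gaussian real coordinates, of variance $1/(\beta\gamma_a)$ in position $(a,a)$ and $1/(\beta(\gamma_a+\gamma_b))$ in position $(a,b)$, $a<b$. When $\beta(k+1)$ is even, the last factor is a polynomial in these variances.
\end{itemize}
\end{cor}

\begin{rmk}
For $k=1$ the law of $K$ is (\ref{ZD}). The last factor in (b) equals $1+\gamma^{-1}$ if $\beta=1$ and $1+\gamma^{-1}+\frac34\gamma^{-2}$ if $\beta=2$, which gives (\ref{fidelity}). Thus the two classical laws are marginals of one identity: the susceptibility is $1+K^2$ divided by an independent Gamma variable of shape $\frac{3\beta}{2}+1$.
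\end{rmk}

\begin{rmk}
We do not treat the spectral edge or deterministic perturbations of a non-Gaussian Wigner matrix. At a deterministic index we prove convergence of $Q_n$ only.
\end{rmk}

The proof has two parts. The limit is computed in the Cauchy ensemble, where it comes from the block decomposition of Hua \cite{Hua}, developed further in \cite{Neretin,BO}. This ensemble was used as a solvable model of chaotic scattering by Brouwer \cite{Brouwer}. The closest relative of (\ref{defQ}) is the inverse Wishart law found by Brouwer, Frahm and Beenakker \cite{BFB} for the time-delay matrix, which concerns a fixed energy rather than an eigenvalue. The link between Hua-Pickrell measures and the Palm measure of $\Sine$ is also known, see \cite{VV2}.

For universality, the difficulty is that the limiting sum for $K_n$ is not absolutely convergent, while (A1) and (A2) say nothing directly about distances between $1/N$ and $\eta$. We control all these scales at once by the Poisson formula for a bounded function of the Stieltjes transform. This step is related to the way Aizenman and Warzel \cite{AW} obtain Cauchy laws by averaging Herglotz functions over shifts.

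\section{Preliminaries, auxiliary results and proofs of the theorems}

We use the following classical facts about $\Sine$, $\beta=1,2,4$, see \cite{Forrester}. It is stationary, simple and determined by its correlation functions. It is the local limit of the circular ensemble. Its number of points in $[-R,R]$, divided by $2R$, tends to $1$ in $L^1$. Its reduced Palm version $\xi^!$ is defined by
\begin{align}\label{Palm}
\E\sum_{y\in\Sine}\varphi(y)\,f\Big(\sum_{y'\in\Sine,\ y'\ne y}\delta_{y'-y}\Big)=\E f(\xi^!)\int\varphi,\qquad f,\varphi\ge0.
\end{align}
Almost surely, $\xi^!$ has no point at $0$ and infinitely many points on each side of it.

A \textit{standard Gaussian} vector or matrix over $\F$ has independent centred Gaussian real coordinates of variance $1/\beta$. Constants $C$ do not depend on $N$ or $\ell$. We write $d$ for the bounded Lipschitz distance between the laws of two random variables, and
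\begin{align*}
X_{N,\ell}\rightsquigarrow x\quad\textnormal{if}\quad\lim_{\ell\to\infty}\limsup_{N\to\infty}\PP(|X_{N,\ell}-x|>\varepsilon)=0\ \textnormal{ for all }\varepsilon>0.
\end{align*}

Given $H$, $n$ and $\rho$, define for $j\ne n$
\begin{align*}
y_j=N\rho(\lambda_j-\lambda_n),\qquad g_j=\left(\sqrt N\,u_n^\dagger V_au_j\right)_{a=1}^k\in\F^k.
\end{align*}
If $\lambda_n$ is simple, the rescaled matrices in our theorems are
\begin{align}\label{hat}
\widehat K=\frac{K_n}{\pi\rho}=\sum_{j\ne n}\frac{g_jg_j^\dagger}{\pi y_j},\qquad
\widehat Q=\frac{Q_n}{N\pi^2\rho^2}=\sum_{j\ne n}\frac{g_jg_j^\dagger}{\pi^2y_j^2}.
\end{align}
We also put
\begin{align*}
\xi_N=\sum_{j\ne n}\delta_{y_j},\qquad s_{N,\ell}=\frac1\pi\sum_{j\ne n}\frac{1}{y_j-i\ell},\qquad\sigma_{N,\ell}=\sum_{j\ne n}\frac1{y_j^2+\ell^2}=\frac{\pi}{\ell}\Im s_{N,\ell}.
\end{align*}

The first proposition is the source of the limit law. Write $[X]_k$ for the upper left $k\times k$ corner of $X$.

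\begin{prop}\label{propCorner}
If $X$ has law $\mathsf{HP}_p$, then $\left([X]_k,\ p^{-1}[X^2]_k\right)\to(K,Q)$ in law as $p\to\infty$.
\end{prop}

The next two describe the spectrum as seen from $\lambda_n$.

\begin{prop}\label{propWindow}
Assume (A1) and (A2), and choose $n$ as in Theorem \ref{thmGeneral}. Then $|\mathcal{J}|/(2N\rho\eta)\to1$ in probability, $\xi_N\to\xi^!$ in law, and $s_{N,\ell}\rightsquigarrow c+i$. In particular $\sigma_{N,\ell}\rightsquigarrow0$.
\end{prop}

\begin{prop}\label{propFixed}
In the setting of Theorem \ref{thmWigner}(a), $\xi_N\to\xi^!$ in law and $\sigma_{N,\ell}\rightsquigarrow0$.
\end{prop}

This information lets us replace the sums (\ref{hat}) by local sums whose laws do not depend on the model.

\begin{prop}\label{propLocal}
There are random pairs $(K^\ell,Q^\ell)$, $\ell\ge1$, with laws depending only on $\beta,k,\ell$, for which the following holds. Let the perturbations be of type (I), and suppose that either they come from the Gaussian ensemble or $\|u_n\|_\infty\to0$ in probability. If $\xi_N\to\xi^!$ in law and $\sigma_{N,\ell}\rightsquigarrow0$, then
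\begin{align}\label{localQ}
\lim_{\ell\to\infty}\limsup_{N\to\infty}d\big(\widehat Q,Q^\ell\big)=0.
\end{align}
If in addition $\Re s_{N,\ell}\rightsquigarrow c$, then
\begin{align}\label{localKQ}
\lim_{\ell\to\infty}\limsup_{N\to\infty}d\big((\widehat K-cI,\widehat Q),(K^\ell,Q^\ell)\big)=0.
\end{align}
\end{prop}

Perturbations of type (II) reduce to Gaussian ones.

\begin{lem}\label{lemHaar}
Let the perturbations be of type (II). Let $(\widehat K',\widehat Q')$ be defined from the same $H$ and $n$, using independent perturbations from the Gaussian ensemble. There is a coupling in which $(\widehat K,\widehat Q)=(T^\dagger\widehat K'T,T^\dagger\widehat Q'T)$, for a $k\times k$ matrix $T$ that tends to $I$ in probability.
\end{lem}

Lastly, we need one model in which the limit can be computed.

\begin{lem}\label{lemCauchy}
Let $H$ have the Cauchy density $\textnormal{const}\times\det(I+H^2)^{-\frac{\beta(N-1)}{2}-1}$ on $\mathbf{H}(N)$. If $\eta\to0$ slowly enough, then (A1) and (A2) hold with $E=c=0$ and $\rho=1/\pi$. Moreover, for $n$ as in Theorem \ref{thmGeneral} and independent perturbations from the Gaussian ensemble, $(\widehat K,\widehat Q)\to(K,Q)$ in law.
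\end{lem}

With these results in hand, the theorems follow in a few lines.

\begin{proof}[Proof of Theorem \ref{thmGeneral}]
Suppose first that the perturbations are of type (I). By Propositions \ref{propWindow} and \ref{propLocal}, (\ref{localKQ}) holds for every model allowed in the theorem. Applying this to the model of Lemma \ref{lemCauchy} gives
\begin{align}\label{identify}
\lim_{\ell\to\infty}d\big((K,Q),(K^\ell,Q^\ell)\big)=0.
\end{align}
For a general model, combine (\ref{localKQ}) and (\ref{identify}) by the triangle inequality. Type (II) follows from the Gaussian case and Lemma \ref{lemHaar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWigner}]
After multiplication by a deterministic factor $1+O(1/N)$, which affects none of the statements, $H$ is a generalized Wigner matrix in the sense of \cite{EYY,BEYY,EY}. The local semicircle law \cite{EYY} gives $\max_j\|u_j\|_\infty\to0$ and
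\begin{align*}
\frac1N\sum_j\frac1{\lambda_j-E-iN^{-\delta}}\longrightarrow-\frac E2+i\pi\rho_{sc}(E)
\end{align*}
in probability. This is (A1), with $c=-E/(2\pi\rho)$. By \cite{BEYY}, the rescaled correlation functions of $H$ converge weakly to those of $\Sine$, uniformly for energies in compact subsets of $(-2,2)$. This gives (A2). Hence (b) follows from Theorem \ref{thmGeneral}.

For type (I), part (a) follows from Proposition \ref{propFixed}, (\ref{localQ}) and (\ref{identify}). For type (II) we use Lemma \ref{lemHaar} again.
\end{proof}

We shall need three standard integration formulae, see \cite{FK}. Put $r_k=\frac{\beta(k-1)}{2}+1$.
\begin{itemize}
\item[(J1)] The map $X\mapsto gXg^\dagger$ of $\mathbf{H}(k)$ has Jacobian $\det(gg^\dagger)^{r_k}$.
\item[(J2)] The map $X\mapsto X^{-1}$ of the positive definite cone has Jacobian $(\det X)^{-2r_k}$.
\item[(J3)] For $m\ge k$, the image of Lebesgue measure on $\F^{k\times m}$ under $L\mapsto LL^\dagger$ is $\textnormal{const}\times(\det X)^{\frac{\beta m}{2}-r_k}dX$ on that cone.
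\end{itemize}

\begin{proof}[Proof of Corollary \ref{corDensity}]
Let $\Gamma=Q^{-1}$, so that $W=(I+K^2)^{\frac12}\Gamma(I+K^2)^{\frac12}$. By (J1), the density of $(K,\Gamma)$ is proportional to
\begin{align*}
\det(I+K^2)^{-\frac{\beta k}{2}-1+\frac{\beta(k+2)}{2}+r_k}\,(\det\Gamma)^{\frac{\beta(k+2)}{2}}\,e^{-\frac\beta2\Tr\Gamma(I+K^2)}.
\end{align*}
The first exponent equals $\beta(k+1)/2$, and (J2) gives (a). For (b), integrate out $K$. The result is invariant under conjugation of $\Gamma$, and for diagonal $\Gamma$ we have
\begin{align*}
\Tr\Gamma K^2=\sum_a\gamma_aK_{aa}^2+\sum_{a<b}(\gamma_a+\gamma_b)|K_{ab}|^2.
\end{align*}
The integral over $K$ is therefore the expectation in (b), multiplied by $\textnormal{const}\times\prod_a\gamma_a^{-1/2}\prod_{a<b}(\gamma_a+\gamma_b)^{-\beta/2}$. Weyl's integration formula supplies the factor $\prod_{a<b}|\gamma_a-\gamma_b|^\beta$. The last assertion follows from Wick's formula.
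\end{proof}

\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Proposition \ref{propCorner}]
Let $p=k+m$ with $m\ge k$, and write
\begin{align*}
X=\begin{pmatrix}A&B\\B^\dagger&D\end{pmatrix},\qquad A\in\mathbf{H}(k),\ B\in\F^{k\times m},\ D\in\mathbf{H}(m).
\end{align*}
Following Hua, we introduce
\begin{align*}
L=(I+A^2)^{-\frac12}B,\qquad\Sigma=I+L^\dagger L,\qquad Y=\Sigma^{-\frac12}(D-L^\dagger AL)\Sigma^{-\frac12}.
\end{align*}
Suppose first that $\beta\le2$. Since $(A+iI)^{-1}=(A-iI)(I+A^2)^{-1}$, the Schur complement of $A+iI$ in $X+iI$ is
\begin{align*}
D-L^\dagger AL+i\Sigma=\Sigma^{\frac12}(Y+iI)\Sigma^{\frac12}.
\end{align*}
Taking squared moduli of determinants, we get
\begin{align}\label{factor}
\det(I+X^2)=\det(I+A^2)\,(\det\Sigma)^2\,\det(I+Y^2).
\end{align}
For $\beta=4$, the same calculation in the complex representation gives the square of (\ref{factor}), and hence (\ref{factor}) itself.

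The change of variables is triangular, so by (J1)
\begin{align*}
dX=\det(I+A^2)^{\frac{\beta m}{2}}(\det\Sigma)^{r_m}\,dA\,dL\,dY.
\end{align*}
Also $\det\Sigma=\det(I+LL^\dagger)$. With $b=\beta k+\frac\beta2+1$, the density of $(A,L,Y)$ is therefore proportional to
\begin{align*}
\det(I+A^2)^{-\frac{\beta k}{2}-1}\ \det(I+LL^\dagger)^{-\frac{\beta m}{2}-b}\ \det(I+Y^2)^{-\frac{\beta p}{2}-1}.
\end{align*}
Thus $A$ has law $\mathsf{HP}_k$ and is independent of $L$. By (J2) and (J3), $W_m=m(LL^\dagger)^{-1}$ has density proportional to
\begin{align*}
(\det W)^{b-r_k}\det(I+W/m)^{-\frac{\beta m}{2}-b},\qquad b-r_k=\frac{\beta(k+2)}{2}.
\end{align*}
For $m\ge m_0$ this is at most $(\det W)^{b-r_k}\det(I+W/m_0)^{-\beta m_0/2}$, which is integrable if $m_0$ is large. By dominated convergence, the law of $W_m$ tends to (\ref{Wishart}). It remains to note that
\begin{align*}
[X^2]_k=A^2+BB^\dagger=A^2+m\,(I+A^2)^{\frac12}W_m^{-1}(I+A^2)^{\frac12}.
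\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{propWindow}]
Put $M=N\rho\eta\to\infty$, $a_j=N\rho(\lambda_j-E)$ and $\zeta_x=\sum_j\delta_{a_j-x}$. On the upper half-plane define
\begin{align*}
S(z)=\frac1\pi\sum_j\frac1{a_j-z}-c,\qquad G(z)=\frac{2i}{S(z)+i}.
\end{align*}
Then $S$ is close to $i$ exactly when $G$ is close to $1$. Since $\Im S>0$, we have, using Cauchy's estimate for the derivative,
\begin{align}\label{Gbounds}
|G(z)|\le\frac{2}{1+\Im S(z)}\le2,\qquad|G'(z)|\le\frac2{\Im z}.
\end{align}
Assumption (A1) says that $G(iM)\to1$ in probability. Assumption (A2) says that $\zeta_{M\tau}\to\Sine$ in law for uniform $\tau$. It extends to any $\tau$ with a density, because step functions are dense in $L^1$.

\textit{Step 1: the Stieltjes transform at a typical energy.} Let $\tau$ be a standard Cauchy variable independent of $H$. By the Poisson formula, (\ref{Gbounds}) and (A1), for fixed $\ell$,
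\begin{align}\label{meanG}
\E\,G(M\tau+i\ell)=\E\,G(iM+i\ell)\longrightarrow1.
\end{align}
Now $\Im S(x+i\ell)=\Pi_\ell(\zeta_x)$, where
\begin{align*}
\Pi_\ell(\zeta)=\frac1\pi\int\frac{\ell}{y^2+\ell^2}\,\zeta(dy)
\end{align*}
is lower semicontinuous in the vague topology. So (\ref{Gbounds}) and the portmanteau theorem give
\begin{align}\label{secondG}
\limsup_{N\to\infty}\E|G(M\tau+i\ell)|^2\le\E\frac{4}{(1+\Pi_\ell(\Sine))^2}.
\end{align}
The Poisson kernel is a mixture of the uniform densities on $[-\ell R,\ell R]$, with a mixing law for $R$ that does not depend on $\ell$. Hence $\Pi_\ell(\Sine)\to1$ in $L^1$, and the right side of (\ref{secondG}) tends to $1$ as $\ell\to\infty$. Expanding the square and using (\ref{meanG}), we obtain
\begin{align}\label{L2}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\E|G(M\tau+i\ell)-1|^2=0.
\end{align}
The same then holds for any $\tau$ whose density is bounded by a multiple of the Cauchy density.

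\textit{Step 2: the number of eigenvalues in the window.} Fix $w$ with $\Im w>0$. By the Poisson formula, $G(Mw+i\ell)$ is an average of $G(M\tau+i\ell)$ over such a $\tau$. By (\ref{Gbounds}) it differs from $G(Mw)$ by at most $2\ell/(M\Im w)$. So (\ref{L2}) shows that $S(Mw)\to i$ in probability.

The imaginary part of $w\mapsto S(Mw)$ is the Poisson integral of $\mu_N=M^{-1}\sum_j\delta_{a_j/M}$. Every subsequence has a further subsequence along which $S(Mw)\to i$ almost surely for a countable dense set of $w$. Along it, the continuity theorem for Herglotz functions shows that $\mu_N$ tends vaguely to Lebesgue measure. Therefore $|\mathcal{J}|/(2M)=\frac12\mu_N([-1,1])\to1$ in probability.

\textit{Step 3: passing from a typical energy to a typical eigenvalue.} Let $f$ be a continuous function on point configurations with $0\le f\le1$, and let $\varphi$ be a continuous probability density supported in $[-1,1]$. Define the continuous functional
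\begin{align*}
\Phi\Big(\sum_j\delta_{z_j}\Big)=\sum_j\varphi(z_j)\,f\Big(\sum_{j'\ne j}\delta_{z_{j'}-z_j}\Big).
\end{align*}
By (\ref{Palm}), $\E\Phi(\Sine)=\E f(\xi^!)$.

Fix $\varepsilon,h>0$ and $\ell\ge2/\varepsilon$. Suppose that $|x|\le M-1$ and $|G(x+i\ell)-1|\le\varepsilon$. Then every $j$ with $|a_j-x|\le1$ lies in $\mathcal{J}$ and, by (\ref{Gbounds}), satisfies $|G(a_j+i\ell)-1|\le2\varepsilon$. Let $\Omega$ be the event $\{|G(a_n+i\ell)-1|\le2\varepsilon\}$. Since $\int\varphi=1$,
\begin{align*}
\frac1{2M}\int_{-M+1}^{M-1}\min(\Phi(\zeta_x),h)\,\mathbf{1}_{\{|G(x+i\ell)-1|\le\varepsilon\}}\,dx\le\frac{|\mathcal{J}|}{2M}\,\E\left[f(\xi_N)\mathbf{1}_\Omega\,|\,H\right].
\end{align*}
The left side and the conditional expectation are bounded, and $|\mathcal{J}|/(2M)\to1$ in probability. Hence, by (A2) with $\tau$ uniform on $[-1,1]$,
\begin{align*}
\liminf_{N\to\infty}\E[f(\xi_N)\mathbf{1}_\Omega]\ge\E\min(\Phi(\Sine),h)-h\limsup_{N\to\infty}\PP(|G(M\tau+i\ell)-1|>\varepsilon).
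\end{align*}
Letting $\ell\to\infty$, using (\ref{L2}), and then letting $h\to\infty$, we find
\begin{align}\label{lower}
\liminf_{\ell\to\infty}\liminf_{N\to\infty}\E[f(\xi_N)\mathbf{1}_\Omega]\ge\E f(\xi^!).
\end{align}
Drop the indicator and apply (\ref{lower}) to $f$ and to $1-f$. This gives $\xi_N\to\xi^!$ in law. The choice $f=1$ gives $S(a_n+i\ell)\rightsquigarrow i$. Since $s_{N,\ell}=S(a_n+i\ell)+c-i/(\pi\ell)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propFixed}]
Write $\rho_j=\rho_{sc}(E_j)$, and let $\E^G$ be expectation for the Gaussian ensemble. We use Theorem 2.2 of Erd\H{o}s and Yau \cite{EY}. Fix $q\ge1$, and bounds on the supremum and the support of a differentiable function $O:\mathbb{R}^q\to\mathbb{R}$, which may depend on $N$. Then there are $\varepsilon,C>0$ such that, for large $N$ and all $j,m\in[\frac\kappa2N,(1-\frac\kappa2)N]$,
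\begin{align}\label{EY}
\left|\E\,O\big((N\rho_j(\lambda_{j+t}-\lambda_j))_{t=1}^q\big)-\E^GO\big((N\rho_m(\lambda_{m+t}-\lambda_m))_{t=1}^q\big)\right|\le CN^{-\varepsilon}\|O'\|_\infty.
\end{align}
We may assume $\varepsilon\le1$. We also use rigidity \cite{EYY}: with probability $1-O(N^{-1})$, we have $|\lambda_m-E_m|\le N^{-9/10}$ for all $m$ in this range.

The Gaussian ensemble satisfies (A1) and (A2) with $E=0$ and $\eta=N^{-1/2}$, as checked in the proof of Theorem \ref{thmWigner}(b). By Proposition \ref{propWindow}, its spectrum seen from a uniform index in $\mathcal{J}$ converges to $\xi^!$. By rigidity, with probability tending to one, $\mathcal{J}$ differs in $O(N^{1/10})$ elements from the deterministic set $\{m:|E_m|\le\eta\}$, whose size is of order $N^{1/2}$. So the same convergence holds for an independent uniform $m$ in the latter set.

Fix $p$, apply (\ref{EY}) with $q=2p$ at the indices $n-p$ and $m-p$, and average over $m$. Since $\rho_{n-p}/\rho_n\to1$ and $\rho_{m-p}\to\rho_{sc}(0)$ uniformly, the vector $(y_{n+t})_{0<|t|\le p}$ converges in law to the $p$ nearest points of $\xi^!$ on each side of $0$. As $p$ is arbitrary and $\xi^!$ is locally finite, $\xi_N\to\xi^!$ in law.

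Next we bound small gaps. For the Gaussian ensemble, an interval $J$ contains at least $t$ eigenvalues with probability at most $(CN|J|)^t/t!$, by \cite{APSSS}. Cover $[-1,1]$ by overlapping intervals with length of order $\theta/N$, where $0<\theta\le1$. It follows that the expected number of $m\in[N/3,2N/3]$ with $N\rho_m(\lambda_{m+1}-\lambda_m)\le2\theta$ is at most $C(N\theta+1)$.

Now take $0\le O\le1$, equal to $1$ on $[0,\theta]$ and supported in $[-\theta,2\theta]$, with $\|O'\|_\infty\le2/\theta$. Average (\ref{EY}) over these $m$. For $\theta\ge N^{-\varepsilon/2}$, this bounds $\PP(N\rho_j(\lambda_{j+1}-\lambda_j)\le\theta)$ by $C\theta$. The densities $\rho_j$ and $\rho$ are comparable, so for all $\theta>0$ and all $j$ in the above range,
\begin{align}\label{smallgap}
\PP\big(N\rho(\lambda_{j+1}-\lambda_j)\le\theta\big)\le C\big(\theta+N^{-\varepsilon/2}\big).
\end{align}

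Let $t\le\kappa N/2$. If $|y_{n\pm t}|<t^{3/4}$, then at least half of the $t$ rescaled gaps that make up $|y_{n\pm t}|$ are smaller than $2t^{-1/4}$. By (\ref{smallgap}) and Markov's inequality, this has probability at most $C(t^{-1/4}+N^{-\varepsilon/2})$. Sum over the powers of two $t\in[\ell,\kappa N/2]$, and use that $y_j$ is monotone in $j$. Outside an event of probability at most $C(\ell^{-1/4}+N^{-\varepsilon/2}\log N)$, we get
\begin{align*}
|y_j|\ge C^{-1}|j-n|^{3/4}\quad\textnormal{whenever }|j-n|\ge2\ell.
\end{align*}
In that case $\sigma_{N,\ell}\le4\ell^{-1}+C\ell^{-1/2}$, so $\sigma_{N,\ell}\rightsquigarrow0$.
\end{proof}

For the remaining proofs, let $\mathcal{G}$ be the $\sigma$-algebra generated by $H$, $n$ and the eigenvectors. Let $Z$ be the $N\times k$ matrix with columns $\sqrt N(I-u_nu_n^\dagger)V_au_n$, so that $g_j=Z^\dagger u_j$. Suppose that the $V_a$ are independent and come from the Gaussian ensemble. By invariance, given $\mathcal{G}$, the columns of $Z$ are then independent standard Gaussian vectors in $u_n^\perp$. Equivalently, the $g_j$ are independent standard Gaussian vectors in $\F^k$.

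\begin{proof}[Proof of Proposition \ref{propLocal}]
\textit{Step 1: the vectors $g_j$.} We first show that, for any $\mathcal{G}$-measurable real numbers $f_j$,
\begin{align}\label{conc}
\E\Big[\Big\|\sum_{j\ne n}f_j\,(g_jg_j^\dagger-I)\Big\|^2\,\Big|\,\mathcal{G}\Big]\le C\sum_{j\ne n}f_j^2.
\end{align}
Put $F=\sum_{j\ne n}f_ju_ju_j^\dagger$, so that $\sum f_jg_jg_j^\dagger=Z^\dagger FZ$ and $\sum f_j^2=\|F\|_{HS}^2$. Let $\omega$ list the real coordinates of all the $\sqrt NV_a$ on and above the diagonal. They are independent and centred, with bounded fourth moments. The map $\omega\mapsto Z$ is real linear, and $\|Z\|_{HS}^2\le2|\omega|^2$. So each real coordinate of $Z^\dagger FZ$ is a quadratic form in $\omega$ of Hilbert-Schmidt norm at most $C\|F\|_{HS}$, and its conditional variance is at most $C\|F\|^2_{HS}$.

The conditional mean of $Z^\dagger FZ$ depends only on the variances of the coordinates of $\omega$. For the Gaussian ensemble it is $(\Tr F)I$. Changing the diagonal variance of $\sqrt NV_a$ from $2/\beta$ to $v$ changes only the entry $(a,a)$, by
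\begin{align*}
\left(v-\frac2\beta\right)\sum_x|u_n(x)|^2F_{xx}=O(\|F\|_{HS}).
\end{align*}
This proves (\ref{conc}).

Second, each real coordinate of $g_j$ is a linear form in $\omega$ with coefficients bounded by $2\|u_n\|_\infty$. The covariances between coordinates of $g_j$ and $g_{j'}$ differ from their Gaussian values by at most
\begin{align*}
C\sum_x|u_n(x)|^2|u_j(x)||u_{j'}(x)|\le C\|u_n\|_\infty^2.
\end{align*}
By Lyapunov's central limit theorem, the conditional law of any fixed number of distinct $g_j$ approaches that of independent standard Gaussian vectors as $\|u_n\|_\infty\to0$, uniformly in the choice of indices.

\textit{Step 2: the local sums.} Fix a continuous $\chi:\mathbb{R}\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $\ell\ge1$ put
\begin{align*}
\phi_\ell(y)=\frac{\ell^2\,\chi(y/\ell^2)}{y(y^2+\ell^2)},\qquad\psi_\ell(y)=\frac{\chi(y/\ell^2)}{y^2}.
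\end{align*}
Attach independent standard Gaussian vectors $g_y\in\F^k$ to the points of $\xi^!$, and define
\begin{align*}
K^\ell=\frac1\pi\sum_{y\in\xi^!}\phi_\ell(y)\,g_yg_y^\dagger,\qquad Q^\ell=\frac1{\pi^2}\sum_{y\in\xi^!}\psi_\ell(y)\,g_yg_y^\dagger.
\end{align*}
Let $\widehat K^\ell,\widehat Q^\ell$ be the same sums formed from $(y_j,g_j)_{j\ne n}$.

Since $\xi_N\to\xi^!$ and $\xi^!$ has no point at $0$, the eigenvalue $\lambda_n$ is simple with probability tending to one, and we work on this event. For the same reason, the number of $y_j$ in $[-2\ell^2,2\ell^2]$ and $\max_j|y_j|^{-1}$ are tight. By Step 1, we may therefore replace the $g_j$ in $\widehat K^\ell,\widehat Q^\ell$ by independent standard Gaussian vectors, with an error $o(1)$ in the distance $d$. After this replacement, the conditional law of the pair is a function of $\xi_N$ that is continuous at configurations with no point at $0$. Thus, for each fixed $\ell$,
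\begin{align}\label{near}
(\widehat K^\ell,\widehat Q^\ell)\overset{\textnormal{law}}{\longrightarrow}(K^\ell,Q^\ell).
\end{align}

\textit{Step 3: the remainders.} We have $\frac1y=\frac{y}{y^2+\ell^2}+\frac{\ell^2}{y(y^2+\ell^2)}$, and $\chi(y/\ell^2)=1$ unless $|y|\ge\ell^2\ge\ell$. Hence
\begin{align*}
\left|\frac1y-\phi_\ell(y)-\frac{y}{y^2+\ell^2}\right|\le\frac1{y^2+\ell^2},\qquad0\le\frac1{y^2}-\psi_\ell(y)\le\frac2{y^2+\ell^2}.
\end{align*}
So for $f_j=y_j^{-1}-\phi_\ell(y_j)$ and $f_j'=y_j^{-2}-\psi_\ell(y_j)$,
\begin{align*}
\Big|\sum f_j-\pi\Re s_{N,\ell}\Big|\le\sigma_{N,\ell},\qquad0\le\sum f_j'\le2\sigma_{N,\ell},\qquad\sum f_j^2+\sum (f_j')^2\le8\sigma_{N,\ell}.
\end{align*}
Apply (\ref{conc}) and the conditional Chebyshev inequality. Since $\sigma_{N,\ell}\rightsquigarrow0$, we get
\begin{align*}
\widehat Q-\widehat Q^\ell\rightsquigarrow0,\qquad\widehat K-\widehat K^\ell-(\Re s_{N,\ell})I\rightsquigarrow0.
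\end{align*}
Together with (\ref{near}), this proves (\ref{localQ}) and (\ref{localKQ}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemHaar}]
Condition on $\mathcal{G}$. If a unitary matrix $O$ fixes $u_n$, then replacing $U$ by $OU$ replaces $Z$ by $OZ$. Hence $Z$ has the law of $\Theta(Z^\dagger Z)^{1/2}$, where $\Theta$ is a uniformly distributed isometry from $\F^k$ into $u_n^\perp$, independent of $Z^\dagger Z$. The vector $w=U^\dagger u_n$ is uniform on the unit sphere, and
\begin{align*}
N^{-1}(Z^\dagger Z)_{ab}=w^\dagger A_aA_bw-(w^\dagger A_aw)(w^\dagger A_bw).
\end{align*}
The three quadratic forms have means $N^{-1}\Tr A_aA_b$, $N^{-1}\Tr A_a$ and $N^{-1}\Tr A_b$, and variances $O(1/N)$. So $N^{-1}Z^\dagger Z\to I$ in probability.

The matrix $Z'$ of the Gaussian perturbations has the same two properties. Using the same $\Theta$ for both gives $Z=Z'T$, with $T=(Z'^\dagger Z')^{-1/2}(Z^\dagger Z)^{1/2}\to I$ in probability. The claim follows from (\ref{hat}).
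\end{proof}

\begin{proof}[Proof of Lemma \ref{lemCauchy}]
Write $\lambda_j=\tan(\theta_j/2)$ with $\theta_j\in(-\pi,\pi)$. For $t=\tan(\theta/2)$, and equally for $t=\cot(\theta/2)$,
\begin{align}\label{Cayley}
|e^{i\theta}-e^{i\theta'}|=\frac{2|t-t'|}{\sqrt{(1+t^2)(1+t'^2)}},\qquad|d\theta|=\frac{2\,|dt|}{1+t^2}.
\end{align}
So the $\theta_j$ form the circular ensemble, with density proportional to $\prod_{j<j'}|e^{i\theta_j}-e^{i\theta_{j'}}|^\beta$.

The empirical measure of the $\theta_j$ tends to the uniform measure. Thus $N^{-1}\sum_j(\lambda_j-i\eta)^{-1}\to i/(1+\eta)$ in probability for fixed $\eta>0$, which gives (A1) if $\eta\to0$ slowly enough. If $x_N\to0$, then uniformly over the points for which either side is bounded,
\begin{align*}
\frac N\pi(\lambda_j-x_N)=(1+o(1))\frac N{2\pi}(\theta_j-2\arctan x_N).
\end{align*}
Rotation invariance and the local limit of the circular ensemble now give (A2).

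We have $\E|\mathcal{J}|=\frac{2N}\pi\arctan\eta\sim2N\rho\eta$. By Proposition \ref{propWindow}, $|\mathcal{J}|/\E|\mathcal{J}|\to1$ in probability, and hence in $L^1$ because its mean is one. So, up to an error $o(1)$ in total variation, we may give $(H,n)$ the law under which a function $f(H,n)$ has expectation
\begin{align*}
\frac{1}{\E|\mathcal{J}|}\,\E\sum_{j\in\mathcal{J}}f(H,j).
\end{align*}
Under this law, given $\theta_n$, the $N-1$ unordered angles $\vartheta_j=\theta_j-\theta_n$ have density proportional to
\begin{align*}
\prod_j|1-e^{i\vartheta_j}|^\beta\prod_{j<j'}|e^{i\vartheta_j}-e^{i\vartheta_{j'}}|^\beta.
\end{align*}
Put $t_j=\cot(\vartheta_j/2)$, so that $|1-e^{i\vartheta_j}|=2(1+t_j^2)^{-1/2}$. By (\ref{Cayley}), the $t_j$ have density proportional to
\begin{align*}
\prod_{j<j'}|t_j-t_{j'}|^\beta\prod_j(1+t_j^2)^{-\frac{\beta(N-1)}{2}-1}.
\end{align*}
They are therefore distributed as the eigenvalues of a matrix $X$ with law $\mathsf{HP}_{N-1}$, independent of $\lambda_n$. Moreover $t_j=(1+\lambda_j\lambda_n)/(\lambda_j-\lambda_n)$, that is,
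\begin{align*}
\frac1{\lambda_j-\lambda_n}=\frac{t_j-\lambda_n}{1+\lambda_n^2}.
\end{align*}

The $g_j$ are independent standard Gaussian vectors and $\pi\rho=1$. So (\ref{hat}) gives
\begin{align*}
(\widehat K,\widehat Q)\overset{\textnormal{law}}{=}\left(\frac{\Xi^\dagger(X-\lambda_nI)\,\Xi}{N(1+\lambda_n^2)},\ \frac{\Xi^\dagger(X-\lambda_nI)^2\,\Xi}{N^2(1+\lambda_n^2)^2}\right),
\end{align*}
where $\Xi$ is an independent $(N-1)\times k$ standard Gaussian matrix. Take the polar decomposition $\Xi=\sqrt N\,\Theta T$, in which $\Theta$ is an isometry and $T\to I$ in probability. By the invariance of $\mathsf{HP}_{N-1}$ under conjugation, $(\Theta^\dagger X\Theta,\Theta^\dagger X^2\Theta)$ has the law of $([X]_k,[X^2]_k)$. Since $|\lambda_n|\le\eta\to0$, Proposition \ref{propCorner} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis, S. Sodin, \textit{Matrix regularizing effects of Gaussian perturbations}, Commun. Contemp. Math. 19 (2017).

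\bibitem{AW} M. Aizenman, S. Warzel, \textit{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields 163 (2015).

\bibitem{BS1} M. V. Berry, P. Shukla, \textit{Geometric phase curvature statistics}, J. Stat. Phys. 180 (2020).

\bibitem{BS2} M. V. Berry, P. Shukla, \textit{Quantum metric statistics for random-matrix families}, J. Phys. A 53 (2020), 275202.

\bibitem{BO} A. Borodin, G. Olshanski, \textit{Infinite random matrices and ergodic measures}, Comm. Math. Phys. 223 (2001).

\bibitem{BEYY} P. Bourgade, L. Erd\H{o}s, H.-T. Yau, J. Yin, \textit{Fixed energy universality for generalized Wigner matrices}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{Brouwer} P. W. Brouwer, \textit{Generalized circular ensemble of scattering matrices for a chaotic cavity with nonideal leads}, Phys. Rev. B 51 (1995).

\bibitem{BFB} P. W. Brouwer, K. M. Frahm, C. W. J. Beenakker, \textit{Distribution of the quantum mechanical time-delay matrix for a chaotic cavity}, Waves Random Media 9 (1999).

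\bibitem{EY} L. Erd\H{o}s, H.-T. Yau, \textit{Gap universality of generalized Wigner and $\beta$-ensembles}, J. Eur. Math. Soc. 17 (2015); arXiv:1211.3786.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau, J. Yin, \textit{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. 229 (2012).

\bibitem{FK} J. Faraut, A. Kor\'anyi, \textit{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Forrester} P. J. Forrester, \textit{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{FS} Y. V. Fyodorov, H.-J. Sommers, \textit{Universality of ``level curvature'' distribution for large random matrices: systematic analytical approaches}, Z. Phys. B 99 (1995), 123.

\bibitem{Hua} L. K. Hua, \textit{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem{JZ} M. Jiang, J. Zhou, \textit{Eigenvalue statistics of random quantum geometry}, arXiv:2606.27809 (2026).

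\bibitem{Neretin} Yu. A. Neretin, \textit{Hua-type integrals over unitary groups and over projective limits of unitary groups}, Duke Math. J. 114 (2002).

\bibitem{vO} F. von Oppen, Phys. Rev. Lett. 73 (1994), 798, and Phys. Rev. E 51 (1995), 2647.

\bibitem{POZZ} A.-G. Penner, F. von Oppen, G. Zar\'and, M. R. Zirnbauer, \textit{Hilbert space geometry of random matrix eigenstates}, Phys. Rev. Lett. 126 (2021), 200604.

\bibitem{PV} J. P. Provost, G. Vall\'ee, \textit{Riemannian structure on manifolds of quantum states}, Comm. Math. Phys. 76 (1980), 289.

\bibitem{SMKZ} P. Sierant, A. Maksymov, M. Ku\'s, J. Zakrzewski, \textit{Fidelity susceptibility in Gaussian random ensembles}, Phys. Rev. E 99 (2019), 050102(R).

\bibitem{SS} A. Steuwer, B. D. Simons, \textit{Distribution of adiabatic curvature}, Phys. Rev. B 57 (1998).

\bibitem{TM} J. Telles de Miranda, T. Micklitz, \textit{Spectral edge rigidity of quantum chaotic states}, arXiv:2608.16847 (2026).

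\bibitem{VV1} B. Valk\'o, B. Vir\'ag, \textit{Continuum limits of random matrices and the Brownian carousel}, Invent. Math. 177 (2009).

\bibitem{VV2} B. Valk\'o, B. Vir\'ag, \textit{Palm measures for Dirac operators and the Sine beta process}, arXiv:2207.10626.

\bibitem{ZD} J. Zakrzewski, D. Delande, \textit{Parametric motion of energy levels in quantum chaotic systems. I. Curvature distributions}, Phys. Rev. E 47 (1993), 1650.

\end{thebibliography}

\end{document}
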